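# ODE blow-up behavior for the semilinear heat equation with arbitrary convex nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative blow-up solutions of $u_t-\Delta u=f(u)$, where $f$ is convex at infinity and $F(s)=\int_s^\infty dz/f(z)$ is finite. We assume neither regular variation nor any upper bound on the growth of $f$. In the absence of boundary blow-up, we prove
$$u_t\ge(1-o(1))f(u)\quad\text{as }u\to\infty,\qquad \lim_{t\to T}\frac{F(\|u(t)\|_\infty)}{T-t}=1$$
in three situations:

- for every such $f$ and every solution, in one space dimension;
- for every such $f$ and every time-increasing solution that stays bounded outside a compact set, in any dimension;
- for every solution in any dimension, provided $f$ is close to a Sobolev subcritical power along a single sequence of levels. Between these levels, $f$ may be supercritical or superexponential.

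If also $\liminf_{s\to\infty} sf'(s)/f(s)>1$, the Giga–Kohn limit $u(a+y\sqrt{T-t},t)/\psi(t)\to1$ holds at each blow-up point, where $\psi$ is the ODE solution. In particular, it holds for all solutions when $f$ is a generic uniformly superlinear convex function. The argument needs no weighted energy for the given equation.

**Key words:** semilinear heat equation, convex nonlinearity, exact blow-up rate, asymptotic blow-up behavior, monotonicity in time.

## 1. Introduction

This paper concerns the problem
$$\begin{cases}u_t-\Delta u=f(u),&x\in\Omega,\ t>0,\\ u=0,&x\in\partial\Omega,\ t>0,\\ u(x,0)=u_0(x),&x\in\Omega.\end{cases}\tag{1.1}$$
Here $\Omega$ is $\mathbb R^n$ or a uniformly smooth domain, and $0\le u_0\in L^\infty(\Omega)$. We suppose that the classical solution $u$ blows up at a finite time $T$. Set
$$F(s)=\int_s^\infty\frac{dz}{f(z)},\qquad \psi(t)=F^{-1}(T-t),$$
so that $\psi'=f(\psi)$ and $\psi$ blows up at $T$. Let $p_S=(n+2)/(n-2)$ for $n\ge3$ and $p_S=\infty$ for $n\le2$.

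A basic question is whether diffusion becomes negligible at blow-up. For $f(s)=s^p$ with $1<p<p_S$, Giga and Kohn [GK1, GK2] proved that
$$\lim_{t\to T}\frac{u(a+y\sqrt{T-t},t)}{\psi(t)}=1\tag{1.2}$$
at each blow-up point $a$. Merle and Zaag [MZ] then obtained uniform comparisons with the ODE. For radially decreasing, time-increasing solutions with $f(s)=s^p$ or $e^s$ in higher dimensions, see [BE1]. The question for general nonlinearities is raised in [BE2, Section 5.3].

Chabi [C1] proved (1.2) for $f(s)=s^pL(s)$ with $1<p<p_S$ and $sL'/L=O(\log^{-\alpha}s)$, $\alpha>1/2$, and asked for the largest class of $f$ for which it holds. Refined asymptotics were obtained in [CS], and in [C2, C3] for exponential or faster growth. Fujishima, Ichiya and Ioku [FII] proved convergence for solutions assumed to be of type I. Their quantitative condition on $f$ covers subcritical and critical regular variation, and rapid growth when $n\le2$. Upper bounds on the rate are given in [S] for regularly varying $f$ and in [FK] for radial supercritical problems.

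To our knowledge, the available results on exact asymptotics all require the rescalings of $f$ to converge to a single limit. For general convex $f$, the classical result is that of Friedman and McLeod [FM]: time-increasing solutions satisfy $u_t\ge\delta f(u)$ away from the boundary, for some unspecified $\delta>0$.

We show that, for every convex $f$, the constant $\delta$ automatically improves to $1-o(1)$. We then show that the inequality itself appears without any assumption on the initial data. This always happens in dimension one. In higher dimensions it happens as soon as $f$ is subcritical along one sequence of levels. Thus ODE behavior requires neither asymptotic scale invariance nor subcritical growth.

## 2. Main results

### 2.1. Statements of main results

Our standing assumptions on the nonlinearity are
$$f\in C^1([0,\infty)),\quad f(0)\ge0,\quad f\text{ is positive, }C^2\text{ and convex for large }s,\quad \int^\infty\frac{ds}{f(s)}<\infty.\tag{2.1}$$
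They imply that $f'(s)$ and $f(s)/s$ tend to infinity. We also consider the condition
$$u\text{ is bounded on }(\Omega\setminus K)\times(0,T)\text{ for some compact }K\subset\Omega.\tag{2.2}$$
**When $\Omega\ne\mathbb R^n$ we always assume (2.2).** See [FM] for its verification in bounded convex domains.

We shall establish the following property:
$$\text{for each }\beta<1\text{ there is }M\text{ such that }u_t\ge\beta f(u)\text{ wherever }u\ge M.\tag{2.3}$$
Integrating it in time gives $F(u(x,t))\ge\beta(T-t)$ wherever $u\ge M$. Comparison with the ODE gives $F(\|u(t)\|_\infty)\le T-t$. Hence (2.3) implies the exact rate
$$\lim_{t\to T}\frac{F(\|u(t)\|_\infty)}{T-t}=1.\tag{2.4}$$

**Theorem 2.1.** *Assume (2.1). Then (2.3) and (2.4) hold in each of the following cases:*

*(i) $n\ge1$, $u_t\ge0$, and (2.2) holds;*

*(ii) $n=1$, with no further condition on $u$.*

For general solutions in higher dimensions, we call $g:[0,\infty)\to[0,\infty)$ a *subcritical model* if one of the following holds:

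- (a) $g(s)=s^p$ with $1\le p<p_S$;
- (b) $g$ is convex and continuous, $g(1)=1$, and $mg\le sg'\le pg$ a.e. for some $1<m\le p<1+4/n$.

**Theorem 2.2.** *For each subcritical model $g$ there is $\varepsilon=\varepsilon(n,g)>0$ with the following property. If $f$ satisfies (2.1) and*
$$\liminf_{\lambda\to\infty}\ \sup_{0\le s\le1/\varepsilon}\Big|\frac{f(\lambda s)}{f(\lambda)}-g(s)\Big|<\varepsilon,\tag{2.5}$$
*then every blow-up solution satisfies (2.3) and (2.4).*

Condition (2.5) involves only a $\liminf$. It restricts $f$ near a sequence of levels $\lambda_j$, which can be arbitrarily sparse.

Property (2.3) determines the local behavior at blow-up points.

**Theorem 2.3.** *Assume (2.1) and (2.3).*

*(i) If $\liminf_{s\to\infty}sf'(s)/f(s)>1$, then (1.2) holds uniformly for $y$ bounded and for $a$ in the blow-up set. If in addition $\Omega=\mathbb R^n$, $f(0)=0$ and $u_0\in C_0(\mathbb R^n)$, then (2.2) holds, so the blow-up set is compact.*

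*(ii) If $f'F$ is bounded at infinity, then, with the same uniformity,*
$$\lim_{t\to T}\frac{F(u(a+y\sqrt{T-t},t))}{T-t}=1.\tag{2.6}$$

**Corollary 2.1.** *Assume (2.1) and put $P(s)=sf'(s)/f(s)$. Theorem 2.2 applies in each of the following cases, all limits being taken as $s\to\infty$:*

1. *$sP'(s)\to0$ and $\liminf P<p_S$;*
2. *$\liminf P<1+\eta_n$, where $\eta_n>0$ depends only on $n$;*
3. *$\limsup P<1+4/n$.*

*Moreover, let $1<m<p_S$. Let $\mathcal F_m$ be the set of convex $f\in C^2([0,\infty))$ with $f(0)=0$, $f(1)=1$ and $sf'\ge mf$, endowed with the $C^2_{\rm loc}$ topology. For all $f$ in a dense $G_\delta$ subset of $\mathcal F_m$, every blow-up solution satisfies (1.2), (2.3) and (2.4).*

**Remark 2.1.**

- Theorems 2.2 and 2.3 apply if $f(s)=s^{a+b\sin\log\log s}$ for large $s$, with $b>0$ and $1<a-\sqrt2\,b<p_S$. The upper exponent can be arbitrarily large. They also apply to $s^p(1+b\sin\log s)$ for $1<p<p_S$ and small $b\ne0$. Neither function is regularly varying.

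- For $n\ge3$, condition (2.5) cannot simply be dropped. Supercritical powers can have nonconstant self-similar solutions, which violate (2.4); see [QS, Section 25].

- Theorem 2.3 needs some superlinearity beyond (2.1). For $f(s)=(1+s)\log^2(1+s)$ and $n=1$, there are solutions with $(T-t)\log(1+u)\to\cos^2(x/2)$ for $|x|<\pi$; see [GV]. They satisfy (2.3), but neither (1.2) nor (2.6) at the blow-up points $a\neq0$.

- The question of [C1] is not completely settled here. We use convexity and exclude boundary blow-up, neither of which is needed in [C1]. For $n\ge2$, we do not know whether (2.3) holds for all solutions under the sole additional condition $\limsup P<p_S$.

Sections 3, 4 and 5 prove the three theorems in order. The Appendix contains the facts about ancient solutions that we use.

### 2.2. Ideas of proofs

We use the function $J=u_t-\beta f(u)$ of [FM]. By convexity, the inequality $J\ge0$ passes from one level set of $u$ to all higher levels. We may therefore choose the levels at which to study it, and ignore the behavior of $f$ elsewhere.

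The main point is a rigidity property, Proposition 3.1. Suppose $J$ is almost nonnegative and almost vanishes at a point, with $0<\beta<1$. Testing against the backward heat kernel shows that both $J$ and $f''(u)|\nabla u|^2$ are small on average. The second quantity controls the contribution of all higher levels, however fast $f$ grows. After rescaling, we obtain a solution of the overdetermined system
$$U_t=\beta g(U),\qquad -\Delta U=(1-\beta)g(U),$$
and we show that this is impossible.

Theorem 2.1 follows by applying this property to the best constant $\beta$. For Theorem 2.2, we apply it at the first time when $J\ge0$ fails on a level where $f$ is close to a subcritical model.

## 3. Extension and proof of Theorem 2.1

Theorem 2.1 will follow from a statement valid in every dimension.

**Theorem 3.1.** *Assume (2.1). If there are $\delta,M>0$ such that $u_t\ge\delta f(u)$ wherever $u\ge M$, then (2.3) holds.*

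### 3.1. Preliminaries

We first reduce to the whole space and to a globally convex nonlinearity. Fix $t_0\in(0,T)$. Choose a nonnegative, nondecreasing, convex $\tilde f\in C^2(\mathbb R)$ equal to $f$ near infinity. Put $\zeta=1$ if $\Omega=\mathbb R^n$. Otherwise take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$. By interior estimates, $u,\nabla u,u_t,\nabla u_t$ are bounded on $\{0<\zeta<1\}\times[t_0,T)$.

Except in Subsection 3.4, we write $u,f$ for $\zeta u,\tilde f$. This does not affect the large values of $u$. For some $A>\|u(t_0)\|_\infty$, with $f,f'>0$ on $[A,\infty)$, we then have in $\mathbb R^n\times[t_0,T)$
$$u_t-\Delta u=f(u)+k,\qquad |k|\le C,\quad |k_t|\le C(1+|u_t|),\quad k=0\text{ where }u\ge A.\tag{3.1}$$
On each strip $\mathbb R^n\times[t_0,T']$ with $T'<T$, the functions $u,\nabla u,D^2u,u_t$ are bounded and uniformly continuous, and $u_t$ is uniformly locally in $W^{2,1}_q$ for all finite $q$. This justifies the maximum principles and the integrations by parts below.

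For $\beta\in(0,1]$, the function $J=u_t-\beta f(u)$ satisfies
$$J_t-\Delta J\ge f'(u)J+\beta f''(u)|\nabla u|^2-C(1+|J|)\mathbf 1_{\{u\le A\}},\tag{3.2}$$
with $C$ independent of $\beta$. We write $J_-=\max(-J,0)$.

**Lemma 3.1.** *Let $c>A$.*

*(i) If $J\ge0$ on $\{u=c,\ t\le t_1\}$, then $J\ge0$ on $\{u\ge c,\ t\le t_1\}$.*

*(ii) If $J\ge0$ on $\{u\ge c\}$, then $J_-$ is bounded on $\mathbb R^n\times[t_0,T)$.*

*Proof.* Part (i) is the maximum principle on $\{u>c\}$, a set which is empty at time $t_0$. In part (ii), $f'(u)$ is bounded on $\{J<0\}$, so $(\partial_t-\Delta)J_-\le C(1+J_-)$. ∎

We shall also use a standard compactness fact:

**(C)** If $V_j$ is bounded in $L^1_{\rm loc}$ and $(\partial_t-\Delta)V_j$ is locally bounded in the space of measures, then $V_j$ is precompact in $L^1_{\rm loc}$.

Below, $L^1_{\rm loc}$ refers to $\mathbb R^n\times(-\infty,0)$.

### 3.2. A rigidity property

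**Proposition 3.1.** *Let $\beta_j\to\beta\in(0,1)$, $\sigma_j\to\infty$ and $\varepsilon_j\to0$. Let $g_j\in C^2(\mathbb R)$ be nonnegative, nondecreasing and convex, with $g_j(0)=1$ and $g_j'(0)\le C$. Assume that $g_j$ converges on $(-\infty,0]$ to a function whose infimum is $0$.*

*Let $U_j$ be defined on $\mathbb R^n\times[-\sigma_j,0]$, with the regularity described above and with $U_j(0,0)=0$. Put $J_j=\partial_tU_j-\beta_jg_j(U_j)$, and assume*
$$(\partial_t-\Delta)U_j=g_j(U_j)+k_j,\qquad |k_j|\le\varepsilon_j,\quad k_j=0\text{ where }U_j\ge0,\tag{3.3}$$
$$(\partial_t-\Delta)J_j\ge g_j'(U_j)J_j+\beta_jg_j''(U_j)|\nabla U_j|^2-\varepsilon_j(1+|J_j|),\tag{3.4}$$
$$(1+g_j'(U_j))(J_j)_-\text{ is bounded in }L^\infty\text{ and tends to }0\text{ in }L^1_{\rm loc}.\tag{3.5}$$
*Then $\liminf_jJ_j(0,0)>0$.*

No uniform upper bound is assumed for $U_j$, or for $g_j$ on $(0,\infty)$.

*Proof.* Suppose that $J_j(0,0)\le o(1)$ along a subsequence. Set
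$$G(x,t)=(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)},\qquad \langle V\rangle(t)=\int V(x,t)G(x,t)\,dx.$$
Then $\langle V\rangle'=\langle V_t-\Delta V\rangle$ and $\langle V\rangle(0^-)=V(0,0)$.

**Step 1: integral smallness.** Since $|J_j|=J_j+2(J_j)_-$, inequality (3.4) gives
$$\langle J_j\rangle'+\varepsilon_j\langle J_j\rangle\ge\beta_j\langle g_j''(U_j)|\nabla U_j|^2\rangle-\big\langle(g_j'(U_j)+2\varepsilon_j)(J_j)_-\big\rangle-\varepsilon_j.$$
By (3.5), the last two terms tend to $0$ in $L^1(-\sigma,0)$ for every $\sigma$. Hence, uniformly for bounded $t<0$,
$$e^{\varepsilon_jt}\langle J_j\rangle(t)+\beta_j\int_t^0e^{\varepsilon_jt'}\langle g_j''(U_j)|\nabla U_j|^2\rangle\,dt'\le o(1).$$
Integrate over $t\in(-\sigma-1,0)$ and use (3.5) again. This yields
$$\int_{-\sigma}^0\big\langle|J_j|+g_j''(U_j)|\nabla U_j|^2\big\rangle\,dt\longrightarrow0\quad\text{for every }\sigma>0.\tag{3.6}$$

**Step 2: removal of the high levels.** Let $\bar g_j(s)=g_j(s)$ for $s\le0$ and $\bar g_j(s)=1+g_j'(0)s$ for $s\ge0$. Put $\chi_j=g_j-\bar g_j$. Both functions are nonnegative, nondecreasing and convex, and their second derivatives are at most $g_j''$. Also $\bar g_j'\le C$.

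We have $\chi_j(U_j(0,0))=0$ and $\chi_j'(U_j)k_j=0$. Therefore
$$0\le\langle\chi_j(U_j)\rangle(t)=\int_t^0\big\langle\chi_j''(U_j)|\nabla U_j|^2-\chi_j'(U_j)g_j(U_j)\big\rangle\,dt'\le o(1),\tag{3.7}$$
uniformly for bounded $t$.

Let $\phi_j=\bar g_j(U_j)$. By (3.3), (3.6) and (3.7),
$$\langle\phi_j\rangle'=\langle\bar g_j'(U_j)\phi_j\rangle+e_j,\qquad e_j\to0\text{ in }L^1(-\sigma,0).$$
As $\phi_j(0,0)=1$, it follows that, uniformly for bounded $t<0$,
$$e^{Ct}-o(1)\le\langle\phi_j\rangle(t)\le1+o(1).\tag{3.8}$$

**Step 3: a nontrivial limit.** The limit of $g_j$ on $(-\infty,0]$ is nonconstant, so $g_j'(0)\ge c>0$. Thus $(U_j)_+\le C\phi_j$. Moreover,
$$\langle U_j\rangle(t)=-\int_t^0\langle g_j(U_j)+k_j\rangle\,dt'$$
is bounded for bounded $t$. Hence $U_j$ and $g_j(U_j)$ are bounded in $L^1_{\rm loc}$.

By (C), after extraction, $U_j\to U$ in $L^1_{\rm loc}$ and $\bar g_j\to\bar g$ locally uniformly. The function $\bar g$ is convex, nondecreasing and Lipschitz, with infimum $0$. From (3.3), (3.6) and (3.7),
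$$U_t=\beta\bar g(U),\qquad -\Delta U=(1-\beta)\bar g(U)\qquad\text{in }\mathbb R^n\times(-\infty,0).\tag{3.9}$$
Since $U_t-\Delta U=\bar g(U)$ with $\bar g$ Lipschitz, $U$ is a classical solution.

We check that the mass in (3.8) does not escape to infinity. We have $\partial_t\phi_j\le C(\phi_j+|J_j|+\chi_j(U_j))$. For $t\in[-1,-1/2]$, this gives
$$\phi_j(x,t)\le C\phi_j(x,-2)+C\int_{-2}^t\big(|J_j|+\chi_j(U_j)\big)(x,t')\,dt'.$$
For such $t$ and for $-2\le t'\le t$,
$$G(x,t)\le CG(x,t'),\qquad G(x,t)\le Ce^{-|x|^2/8}G(x,-2).$$
Consequently,
$$\int_{|x|>R}\phi_j(x,t)G(x,t)\,dx\le Ce^{-R^2/8}+o(1).$$
Together with (3.8), this shows that $\bar g(U)\not\equiv0$.

**Step 4: contradiction.** Write $\{\bar g>0\}=(\ell,\infty)$, with $\ell\ge-\infty$. By the ODE in (3.9), for each $x$ the function $\bar g(U(x,\cdot))$ is either always positive or identically zero.

The nonnegative function $U(x,t)-U(x,t-1)$ solves a linear heat equation with bounded potential. At some point $x$ it is positive for all $t<0$. By the strong maximum principle it is positive everywhere. Hence $U>\ell$ everywhere, and $U(x,t)$ decreases to $\ell$ as $t\to-\infty$.

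Let $H'=1/\bar g$ on $(\ell,\infty)$. Then $\theta(x)=H(U(x,t))-\beta t$ does not depend on $t$. Whenever $\bar g$ is differentiable at $U(x,t)$, the second equation in (3.9) gives
$$\Delta\theta(x)+\bar g'(U(x,t))|\nabla\theta(x)|^2=-(1-\beta).$$
So if $\nabla\theta(x)\ne0$, then $\bar g'$ is constant on the range of $U(x,\cdot)$. Such points $x$ are dense because $\Delta U<0$. Thus $\bar g$ is affine on $(\ell,\sup U)$.

Since $\bar g$ is positive there and tends to $0$ at $\ell$, the number $\ell$ is finite and $\bar g(U)=\kappa(U-\ell)$ with $\kappa>0$. Then $V=U(\cdot,-1)-\ell$ is a positive solution of $-\Delta V=(1-\beta)\kappa V$ in $\mathbb R^n$. Testing with the first Dirichlet eigenfunction of a large ball gives a contradiction. ∎

### 3.3. Proof of Theorem 3.1

Let $\beta_*$ be the supremum of those $\beta\in(0,1]$ for which $u_t\ge\beta f(u)$ above some level. By assumption $\beta_*>0$. Suppose that $\beta_*<1$.

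We first select good levels. The function $f^2/f'$ is unbounded on $[A,\infty)$, since otherwise $1/f$ would become negative. So there are arbitrarily large $c$ at which it attains its maximum over $[A,c]$. For such $c$ we have $(1/f)'\le-f'(c)/f(c)^2$ on $[A,c]$. Hence
$$g_c(s):=\frac{1}{f(c)}\,f\Big(c+\frac{f(c)}{f'(c)}s\Big)\le\max\Big\{\frac1{1+|s|},\frac{f(A)}{f(c)}\Big\}\qquad(s\le0).\tag{3.10}$$
Also $g_c(0)=g_c'(0)=1$.

For large $j$, put $\beta_j=\beta_*-1/j$. By Lemma 3.1(ii), the function $(u_t-\beta_jf(u))_-$ is bounded by some $C_j$, and it vanishes above some level $M_j$. Choose a good level $c_j>\max(M_j,j)$ with $f(c_j)\ge jC_j$. By Lemma 3.1(i) and the definition of $\beta_*$, there is a point $(x_j,t_j)$ with
$$u(x_j,t_j)=c_j,\qquad u_t(x_j,t_j)<(\beta_*+1/j)f(c_j).$$
Necessarily $t_j\to T$. Set $g_j=g_{c_j}$ and
$$U_j(x,t)=\frac{f'(c_j)}{f(c_j)}\Big[u\Big(x_j+\frac{x}{\sqrt{f'(c_j)}},\,t_j+\frac t{f'(c_j)}\Big)-c_j\Big].$$

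Properties (3.3) and (3.4) follow from (3.1) and (3.2). We have $(J_j)_-\le1/j$, and $g_j'(U_j)\le1$ where $J_j<0$, so (3.5) holds. By (3.10), a subsequence of $g_j$ converges on $(-\infty,0]$ to a function with infimum $0$. But $J_j(0,0)\le2/j$, contradicting Proposition 3.1. ∎

### 3.4. Proof of Theorem 2.1

In this subsection $u$ and $f$ are those of (1.1). It suffices to verify the hypothesis of Theorem 3.1.

*Proof of (i).* We follow [FM]. The function $u_t$ is nonnegative and nontrivial, and $f'$ is bounded below. By the maximum principle, $u_t\ge c>0$ on $K\times[t_0,T)$. For large $M$, the level set $\{u=M\}$ lies in this cylinder. Lemma 3.1(i) then applies with $\beta=\min(1,c/f(M))$. ∎

For (ii) we compare with traveling waves. The use of intersection numbers to prove monotonicity of large solutions is classical; see [G].

**Lemma 3.2.** *If $n=1$, there is $M>A$ such that $u_t\ge|u_x|$ wherever $u\ge M$.*

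*Proof.* Fix $t_1\in(0,T)$, with $T-t_1<\frac12\operatorname{dist}(K,\partial\Omega)$ if $\Omega\ne\mathbb R$. Take $B\ge\max(A,\|u(t_1)\|_\infty)$ large, and then $M$ much larger. Suppose that $u(x_2,t_2)\ge M$, so that $t_2>t_1$. For $c=\pm1$, let $W$ solve
$$W''+cW'+f(W)=0,\qquad W(x_2)=u(x_2,t_2),\quad W'(x_2)=u_x(x_2,t_2)$$
on the maximal interval $I$ where it is positive.

Let $\mathcal P\ge1$ be a primitive of $f$ on $[0,\infty)$, and put $E=\frac12W'^2+\mathcal P(W)$. Then
$$|(\sqrt{2E})'|\le|W'|,\qquad \sqrt{\mathcal P(s)}/s\to\infty\quad(s\to\infty).$$
Thus $W$ stays bounded when followed in the direction in which it increases. Since $f>0$ on $[A,\infty)$, it reaches a maximum $W_*\ge M$.

On either side of this maximum, as long as $W$ is monotone, we have $\sqrt{2E}\ge\sqrt{2\mathcal P(W_*)}-W_*$, which is large. Critical points above the level $B$ are strict maxima, and below that level $|W'|$ is large. So $W$ decreases to $0$ on both sides, with
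$$|W'|>\|u_x(t_1)\|_\infty\quad\text{where }W\le B.\tag{3.11}$$
The interval $I$ can be made as short as we wish. Indeed, $f(W)/W$ is large on $\{W>B\}$, so that part is short by Sturm's comparison theorem. The rest is crossed with large slope.

The function $d(x,t)=u(x+c(t-t_2),t)-W(x)$ is therefore defined on $I\times[t_1,t_2]$. It solves a linear parabolic equation and is positive at the ends of $I$. By (3.11), $d(\cdot,t_1)$ has at most one zero on each monotone branch of $W$. The number of zeros does not increase in time [A], so $d(\cdot,t_2)$ has at most two zeros.

At $(x_2,t_2)$ we have $d=d_x=0$. If $d_{xx}<0$ there, then $d(\cdot,t_2)$ has a further zero on each side, which is impossible. Hence $u_t\ge W''+f(W)=-cu_x$ at that point, for both signs of $c$. ∎

*Proof of (ii).* Take $M$ from Lemma 3.2. Choose a smooth $\vartheta$ on $[M,\infty)$ with $\vartheta(M)=0$, $\vartheta>0$ on $(M,\infty)$, and $\vartheta=1$ on $[M+1,\infty)$. For small $\delta>0$, set
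$$\chi=\delta\,\vartheta f,\qquad \Phi=\sqrt{\chi(u)^2+u_x^2/4},\qquad \mathcal A=\partial_t-\partial_x^2-f'(u).$$
On $\{u>M\}$ we have $\mathcal Au_t=\mathcal Au_x=0$ and
$$\mathcal A\Phi=\frac\chi\Phi\big(\chi'f-f'\chi-\chi''u_x^2\big)-\frac{(\chi u_{xx}-\chi'u_x^2)^2}{4\Phi^3}.$$
By convexity, $\mathcal A\Phi\le0$ where $u\ge M+1$.

Consider a point where $M<u<M+1$ and $u_t<\Phi$. Lemma 3.2 gives $|u_x|<\Phi$, hence $|u_x|\le\Phi\le2\chi\le C\delta$. For small $\delta$, it follows that $u_{xx}=u_t-f(u)\le-f(M)/2$. Therefore
$$\mathcal A\Phi\le C\delta-c/\chi<0.$$
On $\{u=M\}$ we have $\Phi\le u_t$. The maximum principle, applied to $(\Phi-u_t)_+$ on $\{u>M\}$, gives $u_t\ge\Phi$ there. In particular, $u_t\ge\delta f(u)$ wherever $u\ge M+1$. ∎

## 4. Proof of Theorem 2.2 and of Corollary 2.1

### 4.1. The first time of failure

Fix a subcritical model $g$, and let $\beta\in(0,1)$ be given by Proposition 6.1. By Theorem 3.1, it suffices to prove that $J=u_t-\beta f(u)$ is nonnegative above some level.

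Suppose that, for each $j$, this fails for a solution $u_j$ with a nonlinearity $f_j$ satisfying (2.5) with $\varepsilon=1/j$. We apply Subsection 3.1 to each pair. Choose a large level $\lambda_j$ at which the supremum in (2.5) is less than $1/j$, and define
$$t_j=\inf\{t:\ u_j(x,t)=\lambda_j\text{ and }J(x,t)<0\text{ for some }x\}.$$
By Lemma 3.1(i), this set is nonempty, and $J\ge0$ on $\{u_j>\lambda_j,\ t\le t_j\}$. By uniform continuity, there is $x_j$ such that $c_j=u_j(x_j,t_j)$ satisfies
$$|c_j/\lambda_j-1|\le1/j,\qquad J(x_j,t_j)\le f_j(c_j)/j.$$

Set $\mu_j=c_j/f_j(c_j)$ and
$$U_j(x,t)=\frac{u_j(x_j+\sqrt{\mu_j}\,x,\ t_j+\mu_jt)}{c_j},\qquad g_j(s)=\frac{f_j(c_js)}{f_j(c_j)},\qquad J_j=\partial_tU_j-\beta g_j(U_j).$$
Let $-\sigma_j$ be the rescaled initial time. We may take $\lambda_j$ as large as we like. We can therefore arrange that $\sigma_j\to\infty$, that $|\partial_tU_j|\le1$ for $t\le1-\sigma_j$, and that (3.4) holds together with
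$$(\partial_t-\Delta)U_j=g_j(U_j)+k_j,\qquad |k_j|\le\varepsilon_j,\quad|\partial_tk_j|\le\varepsilon_j(1+|\partial_tU_j|).\tag{4.1}$$
Here $\varepsilon_j\to0$, and $k_j=0$ where $U_j\ge1$. Moreover, $g_j\to g$ locally uniformly on $[0,\infty)$, $g_j\to0$ on $(-\infty,0]$, and
$$U_j\ge0,\qquad U_j(0,0)=1,\qquad J_j(0,0)\le1/j,\qquad J_j\ge0\text{ where }U_j\ge2.\tag{4.2}$$
By convexity, $g_j'(2)\le g_j(3)\le C$.

We shall prove that $(J_j)_-$ is bounded and tends to $0$ in $L^1_{\rm loc}$. Proposition 3.1, applied to $U_j-1$ and $g_j(1+\cdot)$, will then contradict (4.2).

### 4.2. A lower bound for the time derivative

**Lemma 4.1.** *There is $C$, independent of $j$, such that $J_j\ge-C$.*

*Proof.* Put $N(t)=\|(\partial_tU_j(t))_-\|_\infty$. By (4.2), $\partial_tU_j$ can be negative only where $U_j<2$. Differentiating (4.1) in time gives
$$(\partial_t-\Delta+\varepsilon_j)\,\partial_tU_j\ge-C_1N(t)-1.$$

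Let $h\in(0,1]$. The heat kernel $G_h$ at time $h$ satisfies $\Delta G_h\ge-\frac n{2h}G_h$. Also $e^{h\Delta}U_j(t-h)\le U_j(t)+1$ by (4.1). Since $U_j\ge0$ and $g_j\ge0$, we get
$$e^{h\Delta}\partial_tU_j(t-h)\ge\Delta e^{h\Delta}U_j(t-h)-1\ge-\frac n{2h}\big(U_j(t)+1\big)-1.$$
Duhamel's formula, evaluated at points where $U_j<2$, now yields
$$N(t)\le\frac Ch+C_1h\sup_{[t-h,t]}N,\qquad 1-\sigma_j\le t\le0.$$
Choose $h$ with $C_1h\le1/2$. As $N\le1$ on the first unit time interval, $N$ is bounded independently of $j$. Finally, $(J_j)_-\le N+g_j(2)$. ∎

### 4.3. Convergence and conclusion

By (4.1) and (4.2),
$$1=\langle U_j\rangle(t)+\int_t^0\langle g_j(U_j)+k_j\rangle\,dt'.$$
So $U_j$ and $g_j(U_j)$ are bounded in $L^1_{\rm loc}$. By (C), after extraction, $U_j\to U\ge0$ in $L^1_{\rm loc}$ and almost everywhere.

For $L\ge2$, property (4.2) gives $\partial_t(U_j-L)_+\ge\beta g_j(U_j)\mathbf 1_{\{U_j>L\}}$. For any test function $\varphi\ge0$, it follows that
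$$\iint_{\{U_j>L\}}g_j(U_j)\,\varphi\le\frac1\beta\iint(U_j-L)_+|\varphi_t|.$$
The right side tends to $0$ as $L\to\infty$, uniformly in $j$. Hence $g_j(U_j)\to g(U)$ in $L^1_{\rm loc}$, and $U_t-\Delta U=g(U)$ in distributions.

If $g$ is linear, then $U$ is smooth. Otherwise $1/g$ is integrable at infinity. Integrating (4.2) in time and passing to the limit, we find
$$\int_{U(x,t)}^\infty\frac{ds}{g(s)}\ge\beta|t|\quad\text{a.e. on }\{U>2\}.$$
So in this case $U$ is bounded on $\{t\le-\tau\}$ for every $\tau>0$, and is a classical solution. In both cases, Proposition 6.1 gives $U_t-\beta g(U)\ge0$.

Thus $J_j$ converges in distributions to a nonnegative function. By Lemma 4.1, $J_j$ is then bounded in $L^1_{\rm loc}$. By (3.4), (4.2) and Lemma 4.1,
$$(\partial_t-\Delta)J_j\ge-C-\varepsilon_j|J_j|.$$
Hence $(\partial_t-\Delta)J_j$ is locally bounded in measures. By (C), $J_j$ converges in $L^1_{\rm loc}$, and so $(J_j)_-\to0$ in $L^1_{\rm loc}$. This gives the announced contradiction and proves Theorem 2.2. ∎

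### 4.4. Proof of Corollary 2.1

Convexity and (2.1) imply $P(s)\ge1$ for large $s$.

*Case 1.* Choose $\lambda_j\to\infty$ with $P(\lambda_j)\to p\in[1,p_S)$. Then $P(\lambda_js)\to p$ locally uniformly for $s>0$. Hence $f(\lambda_js)/f(\lambda_j)\to s^p$ locally uniformly on $[0,\infty)$.

*Case 2.* Let $\varepsilon$ correspond to the model $g(s)=s$. Along a sequence $\mu\to\infty$ with $P(\mu)<1+\eta_n$, convexity gives
$$s-\eta_n-o(1)\le f(\mu s)/f(\mu)\le s+o(1),\qquad0\le s\le1.$$
If $\eta_n$ is small in terms of $\varepsilon$, then (2.5) holds along $\lambda=\varepsilon\mu$.

*Case 3.* By Case 2 we may assume $\liminf P>1$. Then a subsequence of $f(\lambda\,\cdot)/f(\lambda)$ converges locally uniformly to a model of type (b).

*Genericity.* The set $\mathcal F_m$ is closed in $C^2_{\rm loc}$, so it is a Baire space. Fix $p\in(m,p_S)$, and let $\varepsilon$ correspond to $s^p$. Let $\mathcal O_N$ be the set of $f\in\mathcal F_m$ for which the supremum in (2.5) is less than $\varepsilon/2$ for some $\lambda>N$. This set is open.

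To see that it is dense, keep a given $f$ on $[0,R]$, with $R>1$, and continue it by solving $sf''=\pi(s)f'$. Here $\pi$ is continuous and monotone, equals $Rf''(R)/f'(R)$ at $R$, and equals $p-1$ after a short transition. We have
$$(sf'-mf)'=(\pi-m+1)f'.$$
If $sf'-mf$ is positive at $R$, it stays positive when the transition is short. If it vanishes at $R$, then $\pi(R)=m-1$, so it stays nonnegative. The new function belongs to $\mathcal F_m$ and is asymptotic to a multiple of $s^p$. It therefore lies in $\mathcal O_N$.

Theorems 2.2 and 2.3(i) apply to every $f\in\bigcap_N\mathcal O_N$. ∎

## 5. Proof of Theorem 2.3

### 5.1. Amplification of a deficit

**Lemma 5.1.** *Let $m>1$ and $a_0,\delta,R,\eta_0>0$. There is $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Let $0\le U\le1$ be continuous and satisfy, weakly in $\mathbb R^n\times[T-\sigma,T)$,*
$$U_t-\Delta U\le\frac{a(t)}{T-t}\big(U^{m-1}-1+\epsilon\big)U,\qquad0\le a\le a_0,\quad\int^T\frac{a(t)}{T-t}\,dt=\infty.\tag{5.1}$$
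*If $U(\cdot,T-\sigma)\le1-\delta$ on $B(x_0,\delta\sqrt\sigma)$, then $U\le\eta_0$ on $B(x_0,R\sqrt\sigma)\times[t_1,T)$, for some $t_1<T$ independent of $x_0$.*

*Proof.* Put $D=1-U$ and $c=\min(1,m-1)$. Then
$$D_t-\Delta D\ge\frac a{T-t}\,\phi(D),\qquad\phi(D)=(1-D)(cD-\epsilon)\ge-\epsilon.$$
By the heat kernel representation, for small $\epsilon$ we have
$$D(\cdot,T-\sigma/2)\ge\eta\quad\text{on }B\big(x_0,(R+\sqrt{8n})\sqrt\sigma\big).$$
Here $0<\eta\le\min(\eta_0/2,1/4)$ does not depend on $\epsilon$ or $\sigma$.

Fix $b\in B(x_0,R\sqrt\sigma)$ and use the variables
$$y=\frac{x-b}{\sqrt{T-t}},\qquad\tau=\log\frac{\sigma}{2(T-t)}.$$
Then $D_\tau-\Delta D+\frac12y\cdot\nabla D\ge a\,\phi(D)$.

Take $\epsilon\le\min(c\eta^2/4,\ \eta/(8a_0))$. For $\kappa\in[\eta/2,1-\eta]$ we have $\phi(\kappa)\ge\epsilon$. Since $\phi$ is concave and $\phi(0)=-\epsilon$,
$$a\,\phi(d)\ge a\epsilon-\tfrac12(\kappa-d),\qquad0\le d\le\kappa.\tag{5.2}$$
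Define
$$\kappa(\tau)=\min\Big\{\eta+\epsilon\int_0^\tau a\,d\tau',\ 1-\eta\Big\}-\frac\eta2\big(1-e^{-\tau/2}\big),\qquad\underline D=\kappa(\tau)-\frac\eta{8n}e^{-\tau/2}|y|^2.$$
A direct computation and (5.2) give, where $\underline D>0$,
$$\underline D_\tau-\Delta\underline D+\tfrac12y\cdot\nabla\underline D\le a\epsilon-\tfrac12(\kappa-\underline D)\le a\,\phi(\underline D).$$
Also $\underline D\le D$ at $\tau=0$ and wherever $\underline D\le0$. By comparison, $D(0,\tau)\ge\kappa(\tau)$. For large $\tau$, we have $\kappa(\tau)\ge1-2\eta\ge1-\eta_0$. ∎

### 5.2. Nondegeneracy of blow-up and conclusion

For small $\epsilon>0$, put $\psi_\epsilon(t)=F^{-1}((1-\epsilon)(T-t))$. By (2.4), $u\le\psi_\epsilon$ for $t$ close to $T$. The function $\hat u=\max(u,A)$ satisfies $\hat u_t-\Delta\hat u\le f(\hat u)$. We enlarge $A$ when needed.

*Proof of (i).* Choose $m>1$ such that $f(s)/s^m$ is nondecreasing on $[A,\infty)$. Then $f(s)F(s)\le s/(m-1)$, and hence
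$$\psi\le\psi_\epsilon\le(1-\epsilon)^{-1/(m-1)}\psi.$$
This gives the upper bound in (1.2).

The function $U=\hat u/\psi_\epsilon$ satisfies (5.1) with $a=(T-t)f(\psi_\epsilon)/\psi_\epsilon$, which is bounded independently of $\epsilon$. Since $|u_t-\Delta u|\le C\psi_\epsilon/(T-t)$, interior estimates give $|\nabla U|\le C(T-t)^{-1/2}$.

We use the following local criterion [C1, Proposition 3.1 and proof of Theorem 2.1]. Suppose $f(s)/s^m$ is nondecreasing for large $s$, with $m>1$. Then there is $\eta_1>0$ such that, for small $r$, the bound $0\le u\le\eta_1\psi$ on $B(b,r)\times(T-r^2,T)$ implies that $u$ is bounded on $B(b,r/4)\times(T-r^2/2,T)$. The bound depends only on $n,f,r$ and $\|u(T-r^2/2)\|_\infty$.

Fix $\delta,R>0$. Choose $\epsilon$ small, and then $\sigma$ small. Suppose that
$$u(x_0,T-\sigma)\le(1-\delta)\psi(T-\sigma).\tag{5.3}$$
By the gradient estimate, the hypothesis of Lemma 5.1 holds with a smaller $\delta$ that is independent of $\epsilon$. That lemma and the local criterion show that $u$ stays bounded on $B(x_0,R\sqrt\sigma)$, with a bound independent of $x_0$. So (5.3) cannot hold at distance less than $R\sqrt\sigma$ from a blow-up point. This proves (1.2), with the stated uniformity.

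If $\Omega=\mathbb R^n$, $f(0)=0$ and $u_0\in C_0(\mathbb R^n)$, then $u(T-\sigma)\in C_0(\mathbb R^n)$. Thus (5.3) holds for all large $|x_0|$, and (2.2) follows. ∎

*Proof of (ii).* Choose $q>0$ with $f'F\le q+1$ on $[A,\infty)$. Then $F^{-q}$ is convex and increasing there. Consequently,
$$U=\Big(\frac{(1-\epsilon)(T-t)}{F(\hat u)}\Big)^q$$
satisfies (5.1) with $m=1+1/q$ and $a=q/(1-\epsilon)$.

Fix $\delta\in(0,1)$ and $R>0$, take $\epsilon$ and then $\sigma$ small, and suppose that $F(\hat u(x_0,T-\sigma))\ge(1+\delta)\sigma$. Put
$$h=\frac{\psi_\epsilon-u}{\sigma f(\psi(T-\sigma))}\ge0.$$
The derivative of $\log f(F^{-1}(z))$ with respect to $\log z$ lies in $[-q-1,0]$. Hence
$$h(x_0,T-\sigma)\ge c\delta,\qquad|h_t-\Delta h|\le C/\sigma\quad\text{for }\sigma/2\le T-t\le2\sigma.$$
The parabolic Harnack inequality gives $h\ge c'\delta-Cr^2$ on $B(x_0,r\sqrt\sigma)$ at time $T-(1-r^2)\sigma$. For small $r=r(\delta)$, it follows that $U\le1-\delta'$ there, with $\delta'>0$ independent of $\epsilon$ and $\sigma$.

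By Lemma 5.1, $F(\hat u)\ge3(T-t)$ on $B(x_0,2R\sqrt\sigma)\times[t_1,T)$. Let $\zeta$ be a cut-off function supported in this ball and equal to $1$ on $B(x_0,R\sqrt\sigma)$. For small $\nu>0$, the function $z=2(T-t)+\nu\zeta^2$ satisfies
$$z_t\le\Delta z-(q+1)\frac{|\nabla z|^2}z-1,$$
and $z\le F(\hat u)$ on the parabolic boundary. Thus $z^{-q}$ is a supersolution of $W_t-\Delta W=qW^{1+1/q}$, while $F(\hat u)^{-q}$ is a subsolution. By comparison, $F(\hat u)\ge\nu$ on $B(x_0,R\sqrt\sigma)$, so this ball contains no blow-up point.

This proves the upper bound in (2.6). The lower bound follows from (2.4). ∎

## 6. Appendix: ancient solutions for subcritical models

**Proposition 6.1.** *For each subcritical model $g$ there is $\beta\in(0,1)$ with the following property. Let $U\ge0$ be a classical solution of $U_t-\Delta U=g(U)$ in $\mathbb R^n\times(-\infty,0)$. If $g$ is not linear, assume that $U$ is bounded on $\{t\le-\tau\}$ for each $\tau>0$. Then $U_t\ge\beta g(U)$.*

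The power case is a known Liouville theorem. For models of type (b) we use the computation of Li and Yau [LY], which was carried out for powers in [Li, CCM].

*Proof.* Let $g(s)=s^p$ with $1<p<p_S$. By [Q], there is no positive solution on $\mathbb R^n\times\mathbb R$. By [PQS], this implies $U\le C|t|^{-1/(p-1)}$. By [MZ], every nonnegative ancient solution with this bound is independent of $x$. Thus $U_t=g(U)$.

Let $g(s)=s$. Then $V=e^{-t}U$ is a nonnegative ancient caloric function. Its heat kernel representation gives $\Delta V\ge-\frac n{2h}V$ for every $h>0$. So $\Delta V\ge0$ and $U_t\ge U$.

Finally, let $g$ be of type (b). Choose $\beta>0$ with $p-1<4(1-\beta)/n$, and work on $\{t\le-\tau\}$. For $\epsilon>0$, set
$$h=\log(U+\epsilon),\qquad X=|\nabla h|^2,\qquad V=\frac{g(U)}{U+\epsilon},\qquad\mathcal D=\partial_t-\Delta-2\nabla h\cdot\nabla,$$
and $b=g'(U)-V$. In the weak sense,
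$$\mathcal Dh_t=bh_t,\qquad\mathcal DX=2bX-2|D^2h|^2,\qquad\mathcal DV\le bV,$$
where the last inequality uses the convexity of $g$. Moreover,
$$b\le(p-1)V+\omega_\epsilon,\qquad\omega_\epsilon=p\sup_{0<s\le\sup U}\frac{g(s)}s\,\frac\epsilon{s+\epsilon}.$$
Since $g(s)/s\to0$ as $s\to0$, we have $\omega_\epsilon\to0$ as $\epsilon\to0$.

Put $Z=X/2+\beta V-h_t$ and $S=Z+X/2$. Then $-\Delta h=S+(1-\beta)V$. Where $Z>0$,
$$\mathcal DZ\le bS-\frac1n\big(S+(1-\beta)V\big)^2\le\omega_\epsilon S-cS^2,$$
with $c>0$ by the choice of $\beta$. Hence $\mathcal DZ\le-\frac c2Z^2$ where $Z\ge2\omega_\epsilon/c$.

Both $Z$ and $\nabla h$ are bounded. The maximum principle gives
$$Z(\cdot,t)\le\frac{2\omega_\epsilon}c+\frac2{c(t-t')},\qquad t'<t\le-\tau.$$
Let $t'\to-\infty$, multiply by $U+\epsilon$, and let $\epsilon\to0$. This yields $U_t\ge\beta g(U)$. ∎
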